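\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\av}{av}

\begin{document}

\title[Large solutions of NLS with higher order dispersion]
{Long range scattering for all localized solutions\\ of the defocusing Schr\"odinger equation\\ with higher order anisotropic dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

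\subjclass[2020]{Primary 35Q55; Secondary 35B40}
\keywords{Schr\"odinger equation with higher order dispersion, modified scattering, asymptotic completeness, large data}

\begin{abstract}
We consider the nonlinear Schr\"odinger equation with fourth order dispersion in some or all of the variables, at the long range power $p=1+2/d$. For $d=2$, Saut and Segata constructed solutions with a prescribed small asymptotic profile. We solve the converse problem for data of any size and in every dimension. Every solution of the defocusing equation in the weighted energy space converges in $L^2$ to the leading term of a free solution, with a phase correction given explicitly by the final state. The dispersion may be degenerate, as in the biharmonic equation. For the focusing equation the same conclusion holds unless $t\|u(t)\|_{L^{p+1}}^{p+1}\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

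We study the behavior as $t\to\infty$ of large solutions to
\begin{equation}\label{4NLS}
i\pt_tu+\frac12\Delta u-\frac14\pt_{x_1}^4u=\lambda|u|^{p-1}u,\qquad t>0,\ x\in\R^d .
\end{equation}
This is a model for ultrashort optical pulses. We refer to \cite{FIS,SS2} for its origin, and to \cite{B} for the Cauchy problem and solitary waves.

Free solutions decay like $t^{-d/2}$ \cite{BKS}, so $p=1+2/d$ is the long range power. Saut and Segata constructed scattering solutions above this power for $d=2,3$ \cite{SS1}. At the power itself, for $d=2$, they proved that every small $\psi_+$ with $\langle x\rangle^2\psi_+\in L^2$ is the final state of a solution, once a logarithmic phase is added to the free wave \cite{SS2}. They pointed out that the roughness of the nonlinearity obstructs their method for $d=3$. The final state problem for $d=1$ was solved by Segata \cite{S}. Hayashi and Naumkin treated the initial value problem for small data when $d=1,2$ \cite{HN2,HN3}.

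For the second order equation, the small data theory is due to Ozawa \cite{O}, Ginibre and Ozawa \cite{GO}, and Hayashi and Naumkin \cite{HN1}. Large final states were treated recently by Kawamoto and Mizutani \cite{KM} and by Shen and Wu \cite{SW}. The converse question, asymptotic completeness, asks whether every localized solution behaves in this way. Deift and Zhou \cite{DZ1,DZ2} answered it for the integrable defocusing cubic equation on the line and for small perturbations of it. Cazenave and Naumkin \cite{CN} treated large data which oscillate rapidly and vanish nowhere. Georgiev and Ozawa \cite{GeO} study large defocusing solutions for $d=2$, and identify the strong $L^2$ convergence of the modified profile as the principal difficulty. Equation \eqref{4NLS} has no pseudo-conformal transformation and no known integrable structure, and we know of no earlier result on modified scattering for its large solutions. We prove such a result here in all dimensions.

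Let $1\le k\le d$, $\beta\ge0$ and $x=(x',x'')\in\R^k\times\R^{d-k}$. We consider the initial value problem
\begin{equation}\label{IVP}
\left\{\begin{aligned}
&i\pt_tu=\omega(D)u+\lambda|u|^{2/d}u,\qquad u(0)=u_0,\\
&\omega(\xi)=\tfrac14|\xi'|^4+\tfrac\beta2|\xi'|^2+\tfrac12|\xi''|^2,
\end{aligned}\right.
\end{equation}
where $D=-i\nabla$. The case $k=\beta=1$ is \eqref{4NLS}, and $k=d$, $\beta=0$ is the biharmonic equation. The energy space and its weighted version are
\begin{gather*}
X=\{u:\ (1+\omega)^{1/2}\hat u\in L^2\}\subset H^1,\\
\Sigma=\{u\in X:\ |x'|^{2/3}u,\ |x''|u\in L^2\}.
\end{gather*}
For $u_0\in X$ and $\lambda\in\R$ there is a unique solution $u\in C(\R;X)$, and it conserves
\[
M=\int|u|^2dx,\qquad H=\int\omega|\hat u|^2d\xi+\frac{\lambda d}{d+1}\int|u|^{2+2/d}dx .
\]
This follows from the standard theory \cite[Chapters 3, 4]{C}, because the linear group is $O(|t|^{-d/2})$ from $L^1$ to $L^\infty$ for $|t|\le1$ \cite{BKS}. By the Gagliardo--Nirenberg inequality $u$ is bounded in $X$. We use no other property of the solution.

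To define the asymptotic profile, let $\mu=\mu(y)$ be the unique solution of $\nabla\omega(\mu)=y$, and let $L(y)=y\cdot\mu-\omega(\mu)$ be the Legendre transform of $\omega$. Then $\nabla L=\mu$. The function $L$ is smooth on $\Omega$, where $\Omega=\R^d$ if $\beta>0$ and $\Omega=\{y'\ne0\}$ if $\beta=0$. Fix an even function $\varphi\ge0$ in $C_c^\infty(\{|z|<1\})$ with $\int\varphi=1$, and write $\varphi_h=h^{-d}\varphi(\cdot/h)$. For $\psi_+\in L^2$ and $y=x/t$ we put
\begin{equation}\label{profile}
\begin{aligned}
u_+(t,x)&=\frac{t^{-d/2}}{\sqrt{\det\nabla^2\omega(\mu)}}\,\hat\psi_+(\mu)\,e^{itL(y)+iS_+(t,y)-i\pi d/4},\\
S_+(t,y)&=-\lambda\int_1^t(\varphi_{s^{-1/2}}*\rho_+)(y)^{1/d}\,\frac{ds}{s},\qquad
\rho_+(y)=\frac{|\hat\psi_+(\mu)|^2}{\det\nabla^2\omega(\mu)} .
\end{aligned}
\end{equation}
If the convolution is omitted, then $S_+=-\lambda\rho_+^{1/d}\log t$. For $d=2$ and $k=\beta=1$ this gives exactly the profile of \cite{SS2}.

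Our main theorem is the following.

\begin{theorem}[Asymptotic completeness]\label{thm1}
Let $d\ge1$, $\lambda>0$ and $u_0\in\Sigma$. Then the solution to \eqref{IVP} satisfies
\begin{equation}\label{decay}
\|u(t)\|_{L^{2+2/d}}\le Ct^{-\frac d{2(d+1)}},\qquad t\ge1,
\end{equation}
and there is a unique $\psi_+\in L^2$ such that
\begin{equation}\label{scat}
\lim_{t\to\infty}\|u(t)-u_+(t)\|_{L^2}=0,
\end{equation}
where $u_+$ is given by \eqref{profile}. Moreover,
\begin{equation}\label{props}
\psi_+\in X,\qquad\|\psi_+\|_{L^2}=\|u_0\|_{L^2},\qquad\rho_+\in L^{1+1/d}.
\end{equation}
\end{theorem}

The proof has two parts. In the first we show that
\[
tH-\im\int\bar u\,x\cdot\nabla u\,dx+\int tL(x/t)|u|^2dx
\]
decreases up to an integrable error, after a small change of $L$ when $\beta=0$. For the Laplacian this is the pseudo-conformal energy of Ginibre and Velo \cite{GV} divided by $t$. It is also related to the propagation observables of linear scattering theory \cite{DG}. Its dissipation shows that $(D-\mu(x/t))u$ is square integrable in space and time, at least when $x/t$ stays in a compact subset of $\Omega$.

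The second part deduces \eqref{scat} from this scale critical estimate. As in the wave packet method of Ifrim and Tataru \cite{IT}, we average the amplitude over velocities at scale $t^{-1/2}$ and derive an ordinary differential equation in $\log t$. For large solutions we do not know that its error is integrable. However, the error is the sum of a quadratic term, which is integrable, and a linear term, which is square integrable and oscillates in $y$ at frequency $t^{1/2}$. The contributions of the linear term at different times are almost orthogonal, so they can be summed. We carry this out on sets of velocities where the averaged amplitude stays bounded above and below, and these sets exhaust the mass. For this reason we need neither an $L^\infty$ bound nor smoothness of the nonlinearity at the origin.

\begin{remark}\label{rem1}
The smoothing in $S_+$ is in the spirit of H\"ormander's treatment of rough long range potentials \cite{H}. By Lebesgue's differentiation theorem,
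\[
S_+(t,y)=-\lambda\rho_+(y)^{1/d}\log t+o(\log t)\quad\text{for a.e. }y .
\]
Suppose that $|\hat\psi_+|\in H^s_{\rm loc}$ for some $0<s\le1$. Then $\varphi_h*\rho_+-\rho_+=O(h^s)$ in $L^1_{\rm loc}(\Omega)$. Since $|a^{1/d}-\rho^{1/d}|\le\rho^{1/d-1}|a-\rho|$, the $o(\log t)$ term converges a.e. on $\{\rho_+>0\}$. Its limit can be absorbed into $\psi_+$, and then \eqref{scat} holds with the purely logarithmic phase. We do not prove that every final state has this regularity, and we obtain no rate in \eqref{scat}.
\end{remark}

\begin{remark}
For $\beta=0$ we know of no earlier result, even for small data, without a vanishing condition on $\hat u_0$. In this case the nonlinearity depletes the degenerate frequencies. For the biharmonic equation the last assertion of \eqref{props} reads $\int|\hat\psi_+|^{2+2/d}|\xi|^{-2}d\xi<\infty$. For $d=1$, \eqref{decay} gives $\|u(t)\|_{L^4}\le Ct^{-1/4}$, whereas a free solution with Schwartz data of nonzero mean decays only like $t^{-3/16}$.
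\end{remark}

The second part of the proof does not use the sign of $\lambda$. This leads to an alternative for the focusing equation.

\begin{theorem}[Focusing case]\label{thm2}
Let $d\ge1$, $\lambda<0$ and $u_0\in\Sigma$. Then either
\begin{equation}\label{slow}
\lim_{t\to\infty}t\int|u(t,x)|^{2+2/d}dx=\infty,
\end{equation}
or there is a unique $\psi_+\in L^2$ satisfying \eqref{scat}, and it satisfies \eqref{props}.
\end{theorem}

Thus decay at the rate \eqref{decay} along a single sequence of times already implies modified scattering. The case \eqref{slow} occurs, for instance, when $H<0$. The proofs remain valid when the variable $x'$ is absent, so Theorem \ref{thm2} also holds for the focusing second order equation.

We use the following notation. We write $\|\cdot\|$ for the $L^2$ norm, $\langle f,g\rangle=\int f\bar g$, and $\av_Af$ for the mean of $f$ over $A$. Operators and vector components carrying one or two primes refer to $x'$ or $x''$. We set
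\begin{gather*}
f(u)=|u|^{2/d}u,\qquad j[u]=\im(\bar u\nabla u),\\
\omega_1(\xi')=\tfrac14|\xi'|^4+\tfrac\beta2|\xi'|^2,\qquad P(t)=t\int|u|^{2+2/d}dx .
\end{gather*}
Constants may depend on the equation and on $u_0$.

Section 2 contains the monotonicity formula and the orthogonality lemma. Theorem \ref{thm1} is proved in Section 3 and Theorem \ref{thm2} in Section 4.

\section{A Priori Estimates}

Throughout this section $u_0\in\Sigma$ and $\lambda\neq0$. For $t\ge1$ define
\[
\Lambda(t,x)=\Lambda_1(t,x')+\frac{|x''|^2}{2t}
\]
as follows. If $\beta>0$, then $\Lambda=tL(x/t)$. If $\beta=0$, then $\Lambda_1=\Phi(t^{-1/4}x')$, where $\Phi$ is a smooth real function with $\Phi(z)=\frac34|z|^{4/3}$ for $|z|\ge1$. In the latter case $\Lambda=tL(x/t)$ for $|x'|\ge t^{1/4}$.

\begin{lemma}\label{ident}
The functions $\langle x'\rangle^{2/3}u$ and $\langle x'\rangle^{1/3}\nabla'u$ belong to $L^\infty_{\rm loc}(\R;L^2)$, and $\|x''u(t)\|\le C\langle t\rangle$. Furthermore,
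\begin{gather}
\lim_{R\to\infty}\sup_{t\ge1}\int_{|x|\ge Rt}|u|^2dx=0,\label{tight}\\
\frac d{dt}\int x\cdot j[u]=\|\Delta'u\|^2+\beta\|\nabla'u\|^2+\|\nabla''u\|^2+\frac{\lambda d}{d+1}\int|u|^{2+2/d}.\label{virial}
\end{gather}
If $\theta$ is real and bounded with all its derivatives, or if $\theta=\Lambda$, then
\begin{equation}\label{flux}
\begin{aligned}
\frac d{dt}\int\theta|u|^2={}&\int\pt_t\theta\,|u|^2+\frac12\re\langle-\Delta'u,S_\theta u\rangle\\
&+\int\big(\beta\nabla'\theta\cdot j'[u]+\nabla''\theta\cdot j''[u]\big),
\end{aligned}
\end{equation}
where $S_\theta=-i(2\nabla'\theta\cdot\nabla'+\Delta'\theta)$.
\end{lemma}

\begin{proof}
For bounded $\theta$, \eqref{flux} follows from $i[-\Delta',\theta]=S_\theta$. Here and below the differentiation is justified by mollifying in $x$: we have $f(u)\in C(\R;L^2)$, and the commutators involved are bounded forms on $X$.

Take $\theta=\theta_0(x/(RT))$, where $\theta_0=0$ for $|x|\le1/2$ and $\theta_0=1$ for $|x|\ge1$. The right side of \eqref{flux} is $O(1/(RT))$, and integration over $[0,T]$ gives \eqref{tight}. Bounded approximations of $|x''|^2$ give the bound on $\|x''u\|$.

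Next let $\zeta=\langle x'\rangle/\langle x'/R\rangle$ with $R\ge1$, so that $|\nabla\zeta|\le C$ and $|\nabla^2\zeta|\le C/\zeta$. An integration by parts gives
\[
\|\zeta^{1/3}\nabla'u\|^2\le\|\zeta^{2/3}u\|\,\|\Delta'u\|+C\|u\|^2 .
\]
Hence \eqref{flux} with $\theta=\zeta^{4/3}$ yields $\big|\frac d{dt}\|\zeta^{2/3}u\|^2\big|\le C(1+\|\zeta^{2/3}u\|^{1/2})$. Letting $R\to\infty$, we obtain the weighted bounds. Since $|\nabla^l\Lambda_1|\le C(t)\langle x'\rangle^{4/3-l}$, they allow us to extend \eqref{flux} to $\theta=\Lambda$ by truncating the two terms of $\Lambda$ separately.

Finally let $Y=(\chi(|x'|/R)x',\chi(|x''|/R)x'')$, where $\chi$ is a cutoff equal to $1$ near $0$. Then
\[
\frac d{dt}\int Y\cdot j[u]=\Big\langle\frac i2[\omega(D),Y\cdot D+D\cdot Y]u,u\Big\rangle+\frac\lambda{d+1}\int\dv Y\,|u|^{2+2/d}.
\]
The commutator is the sum of a fourth order operator in $x'$ and a second order operator in $x''$. Their coefficients are derivatives of $Y$, and they converge boundedly as $R\to\infty$. The limit operator is $D\cdot\nabla\omega(D)$, which proves \eqref{virial}.
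\end{proof}

Put
\[
w=e^{-i\Lambda}u,\qquad m=\nabla'\Lambda,\qquad S=S_\Lambda,\qquad Z=-\Delta'+S .
\]
Then
\begin{equation}\label{conj}
-\Delta'u=e^{i\Lambda}(|m|^2+Z)w,\qquad Su=e^{i\Lambda}(2|m|^2+S)w .
\end{equation}
We define
\begin{align*}
E(t)&=tH-\int x\cdot j[u]+\int\Lambda|u|^2,\\
K(t)&=\|Zw\|^2+\||m|\nabla'w\|^2+\beta\|\nabla'w\|^2+\|\nabla''w\|^2 .
\end{align*}
By Lemma \ref{ident}, $K$ is locally bounded and $E$ is locally absolutely continuous.

\begin{proposition}\label{mono}
For $t\ge1$ we have
\begin{equation}\label{coerc}
\frac18tK(t)-C\le E(t)-\frac{\lambda d}{d+1}P(t)\le C(tK(t)+1).
\end{equation}
The limit $E_\infty=\lim_{t\to\infty}E(t)$ exists in $[-\infty,\infty)$. If $E_\infty>-\infty$, then $\int_1^\infty K(t)\,dt<\infty$.
\end{proposition}

\begin{proof}
Let $b=|m|^2+\beta$, so that $\nabla\omega_1(m)=bm$. By \eqref{conj},
\begin{align*}
\langle\omega_1(D')u,u\rangle&=\int\omega_1(m)|w|^2+\frac12\re\langle bw,Zw\rangle+\frac14\|Zw\|^2,\\
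\re\langle bw,Zw\rangle&=\int\Big(b|\nabla'w|^2-\frac12\Delta'b\,|w|^2+2bm\cdot j'[w]\Big).
\end{align*}
Since $j[u]=j[w]+\nabla\Lambda|w|^2$, it follows that
\begin{align*}
E&=t\Big(\frac14\|Zw\|^2+\frac12\int b|\nabla'w|^2+\frac12\|\nabla''w\|^2\Big)+\frac{\lambda d}{d+1}P+r,\\
r&=\int\Big(t\omega_1(m)-x'\cdot m+\Lambda_1-\frac t4\Delta'b\Big)|w|^2+\int(tbm-x')\cdot j'[w].
\end{align*}

We now differentiate $E$. The nonlinear terms in $H$ and in \eqref{virial} cancel, because the power is critical. The terms involving $x''$ add up to $-\frac12\|\nabla''w\|^2$. The terms containing $\beta$ are
\[
-\frac\beta2\|\nabla'u\|^2+\beta\int m\cdot j'[u]=-\frac\beta2\|\nabla'w\|^2+\frac\beta2\int|m|^2|w|^2 .
\]
By \eqref{conj} and $Z-S=-\Delta'$, the fourth order terms are
\begin{align*}
&-\frac34\|(|m|^2+Z)w\|^2+\frac12\re\langle(|m|^2+Z)w,(2|m|^2+S)w\rangle\\
&\quad=\frac14\int|m|^4|w|^2-\frac12\re\langle|m|^2w,-\Delta'w\rangle-\frac34\|Zw\|^2+\frac12\re\langle Zw,Sw\rangle .
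\end{align*}
Adding these and $\int\pt_t\Lambda_1|w|^2$, we obtain
\begin{align*}
\frac{dE}{dt}={}&-\frac34\|Zw\|^2+\frac12\re\langle Zw,Sw\rangle-\frac12\int b|\nabla'w|^2-\frac12\|\nabla''w\|^2\\
&+\int\Big(\pt_t\Lambda_1+\omega_1(m)+\frac14\Delta'b\Big)|w|^2 .
\end{align*}
Since $\|Sw\|\le2\||m|\nabla'w\|+\|(\dv'm)w\|$, Young's inequality gives
\[
\frac12|\langle Zw,Sw\rangle|\le\frac{13}{20}\|Zw\|^2+\frac5{12}\||m|\nabla'w\|^2+\frac54\|(\dv'm)w\|^2 .
\]
Therefore
\begin{equation}\label{dE}
\frac{dE}{dt}\le-\frac1{12}K+C\int q|u|^2,
\end{equation}
where $q=|\pt_t\Lambda_1+\omega_1(m)|+|\Delta'b|+|\dv'm|^2$.

It remains to estimate $r$ and $q$. Wherever $\Lambda=tL(x/t)$ we have
\begin{equation}\label{HJ}
tbm=x',\qquad t\omega_1(m)-x'\cdot m+\Lambda_1=0,\qquad\pt_t\Lambda_1+\omega_1(m)=0 .
\end{equation}
If $\beta>0$, these identities hold everywhere, and $|\pt^\alpha\mu'(y')|\le C\langle y'\rangle^{1/3-|\alpha|}$. Hence $|r|\le Ct^{-1}$ and $q\le Ct^{-2}$.

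If $\beta=0$, scaling gives
\[
|r|\le C+Ct^{1/4}\|\nabla'w\|,\qquad q\le Ct^{-1}\langle t^{-1/4}x'\rangle^{-4/3}.
\]
We have $\|\nabla'w\|^2\le\|w\|(\|Zw\|+\|Sw\|)\le C(K^{1/2}+t^{-1/2})$, so $|r|\le C+C(tK)^{1/4}$. For $|x'|\ge t^{1/2}$ we have $q\le Ct^{-4/3}$. In the remaining region we split according to whether $|x''|\le Rt$, with $R=t^{1/(4d)}$. H\"older's inequality and $\|x''u\|\le Ct$ give
\[
\int_{|x'|\le t^{1/2}}|u|^2\le CP^{\frac d{d+1}}\big(t^{-k/2}R^{d-k}\big)^{\frac1{d+1}}+CR^{-2}\le Ct^{-\kappa}(1+P),
\]
where $\kappa=1/(4d+4)$.

In both cases we have proved \eqref{coerc} and $\int q|u|^2\le Ct^{-1-\kappa}(1+P)$. By \eqref{coerc}, $P\le C(1+|E|+tK)$. Thus, for large $t$, \eqref{dE} implies
\begin{equation}\label{dE2}
\frac{dE}{dt}\le-\frac1{24}K+Ct^{-1-\kappa}(1+|E|).
\end{equation}
In particular $\operatorname{sgn}(E)\log(1+|E|)+C\kappa^{-1}t^{-\kappa}$ is nonincreasing for large $t$, so $E_\infty$ exists. If it is finite, then $E$ is bounded, and we conclude by integrating \eqref{dE2}.
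\end{proof}

From now on $\tau=\log t$ and $h=h(\tau)=e^{-\tau/2}$. We also need the following consequence of the classical square function estimate. For functions $G$ and $A$ of $(\tau,y)$ we write
\[
G^\sharp(\tau,y)=\av_{B(y,h)}|G(\tau)|,\qquad A^\flat(\tau,y)=\sup_{|z-y|\le h}|A(\tau,z)-A(\tau,y)| .
\]

\begin{lemma}\label{orth}
Let $\eta\in C_c^\infty(\{|z|<1\})$ satisfy $\int\eta=0$, and let $\cE\subset\R^d$ be bounded and measurable. Assume that $A$ is bounded and continuous, and that
\[
G^\sharp\in L^2([\tau_1,\infty)\times\R^d),\qquad A^\flat\in L^2([\tau_1,\infty)\times\cE).
\]
Then $\int_{\tau_1}^TA\,(\eta_h*G)\,d\tau$ converges in $L^1(\cE)$ as $T\to\infty$.
\end{lemma}

\begin{proof}
We have $|A(\eta_h*G)-\eta_h*(AG)|\le CA^\flat G^\sharp$, and the right side is integrable on $[\tau_1,\infty)\times\cE$. So we may assume $A=1$. Let $\phi\in L^2$ and $F=\eta_h(-\,\cdot)*\phi$. Then
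\[
\Big|\int\phi\,(\eta_h*G)\,dy\Big|=\Big|\int GF\,dy\Big|\le\int G^\sharp(\tau,y)\sup_{B(y,h)}|F|\,dy .
\]
By Sobolev's inequality on balls and Plancherel's theorem,
\[
\iint\sup_{B(y,h)}|F|^2\,dy\,d\tau\le C\iint\langle h\xi\rangle^{2d}|\hat\eta(-h\xi)|^2|\hat\phi(\xi)|^2\,d\xi\,d\tau\le C\|\phi\|^2,
\]
because $\hat\eta(0)=0$. Hence $\|\int_T^{T'}\eta_h*G\,d\tau\|\le C\|G^\sharp\|_{L^2([T,T']\times\R^d)}$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We first prove a scattering criterion which holds for both signs of $\lambda$.

\begin{proposition}\label{crit}
Let $u_0\in\Sigma$, and assume that
\begin{equation}\label{hyp}
\int_1^\infty K(t)\,dt<\infty,\qquad\liminf_{t\to\infty}P(t)<\infty .
\end{equation}
Then there is a unique $\psi_+\in L^2$ satisfying \eqref{scat}, and it satisfies \eqref{props}.
\end{proposition}

\begin{proof}
Define $v$ by
\[
u(t,x)=t^{-d/2}e^{itL(y)}v(\tau,y),\qquad y=x/t .
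\]
Then $\|v\|^2=M$ and $\int|v|^{2+2/d}dy=P$. By \eqref{hyp} there is a sequence $\tau_n\to\infty$ along which $|v|^2$ converges weakly in $L^{1+1/d}$. We call the limit $\rho_+$. By \eqref{tight}, $\int\rho_+=M$. We set
\[
\gamma=\varphi_h*v,\qquad n=\varphi_h*|v|^2,\qquad a=\varphi_h*\rho_+,\qquad\Theta=\int_0^\tau a(\sigma,\cdot)^{1/d}d\sigma .
\]
The main task is to show that $\gamma e^{i\lambda\Theta}$ converges locally in measure.

Fix a ball $B$ and a compact set $\cC\subset\Omega$ whose interior contains $\bar B$. Choose $\tau_0$ so large that, for $\tau\ge\tau_0$, we have $B(y,5h)\subset\cC$ for all $y\in B$, and $\Lambda=tL(x/t)$ for $x/t\in\cC$. In Steps 1--4 we assume $\tau\ge\tau_0$ and $y\in B$, and constants may depend on $\cC$.

\medskip\noindent
\emph{Step 1. The equation for $v$.}
Let
\[
g=\big(h^2|\nabla v|^2+h^6|\Delta'v|^2+h^2|v|^2\big)1_{\cC}.
\]
For $x/t\in\cC$ we have $w=t^{-d/2}v$, the function $b=|m|^2+\beta$ is bounded above and below, and $|\Delta'w|\le|Zw|+C|\nabla'w|+Ct^{-1}|w|$. Hence $\int g\,dy\le C(tK+t^{-1})$, and \eqref{hyp} gives
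\begin{equation}\label{g}
\int_{\tau_0}^\infty\!\!\int g\,dy\,d\tau<\infty .
\end{equation}
In the same region, \eqref{conj} and \eqref{HJ} give
\begin{gather*}
e^{-i\Lambda}\omega_1(D')e^{i\Lambda}=\omega_1(m)+\tfrac14Z^2+\tfrac14(bZ+Zb),\\
\tfrac14(bZ+Zb)=-\tfrac12\dv'b\nabla'-\tfrac14\Delta'b-i\Big(\frac{x'}t\cdot\nabla'+\frac k{2t}\Big).
\end{gather*}
The last term and its analogue in $x''$ are removed by the change of variables. Regarding $b=|\mu'|^2+\beta$ as a function of $y$, we obtain
\begin{equation}\label{veq}
i\pt_\tau v=h^2\Big(\frac14\cZ^2v-\frac12\dv'(b\nabla'v)-\frac14(\Delta'b)v-\frac12\Delta''v\Big)+\lambda f(v),
\end{equation}
where $\cZ=-h^2\Delta'-i(2\mu'\cdot\nabla'+\dv'\mu')$ is symmetric. Since $h|\cZ v|\le Cg^{1/2}$ on $\cC$, equation \eqref{veq} has the form
\begin{equation}\label{veq2}
i\pt_\tau v=\lambda f(v)+hF_0+h\dv F_1+h^3\Delta'F_2,\qquad|F_l|\le Cg^{1/2}.
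\end{equation}

Let $\theta$ be real, smooth and supported in the interior of $\cC$. We pair \eqref{veq} with $\theta v$ and use
\[
[\cZ,\theta]v=-2h^2\nabla'\theta\cdot\nabla'v-h^2(\Delta'\theta)v-2i(\mu'\cdot\nabla'\theta)v .
\]
This gives
\begin{equation}\label{cont}
\frac d{d\tau}\int\theta|v|^2=\int\big(h\nabla\theta\cdot J_1+h^3\Delta'\theta\,J_2+h^2\nabla\theta\cdot J_3\big),
\end{equation}
where the $J_l$ do not depend on $\theta$ and
\[
|J_1|+|J_2|\le C|v|g^{1/2},\qquad|J_3|\le Cg .
\]
By \eqref{g}, the right side of \eqref{cont} is integrable in $\tau$. Hence $\int\theta|v|^2\to\int\theta\rho_+$ as $\tau\to\infty$.

\medskip\noindent
\emph{Step 2. The averaged density.}
For $z\in\R^d$ and $h=h(\tau)$ define
\begin{gather*}
\eps(\tau,z)^2=\av_{B(z,4h)}g(\tau),\\
\tilde\eps(\tau,z)^2=\int_\tau^\infty e^{-(\sigma-\tau)/2}\av_{B(z,4h)}g(\sigma)\,d\sigma .
\end{gather*}
By \eqref{g}, both functions belong to $L^2([\tau_0,\infty)\times\R^d)$. Moreover, $\tilde\eps(\tau,z)\le C\tilde\eps(\tau',z)$ for $\tau-1\le\tau'\le\tau$. Thus $\tilde\eps(\tau,z)\to0$ as $\tau\to\infty$ for a.e. $z$.

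We claim that
\begin{equation}\label{N}
N(\tau,y):=\sup_{\sigma\ge\tau}\av_{B(y,3h)}|v(\sigma)|^2\le C\av_{B(y,4h)}\rho_++C\tilde\eps(\tau,y)^2 .
\end{equation}
Let $\theta=h^{-d}\chi^4((\cdot-y)/h)$, where $0\le\chi\le1$ is smooth, equals $1$ on $B(0,3)$ and is supported in $B(0,4)$. We keep $\tau$ and $h$ fixed and apply \eqref{cont} at times $\sigma\ge\tau$. Since $h(\sigma)/h=e^{-(\sigma-\tau)/2}$ and $h|\nabla\theta|+h^2|\Delta'\theta|\le Ch^{-d}\chi^2$, the finite number $N^*=\sup_{\sigma\ge\tau}\int\theta|v(\sigma)|^2$ satisfies
\[
N^*\le\int\theta\rho_++C\big(\sqrt{N^*}\,\tilde\eps+\tilde\eps^2\big).
\]
This proves \eqref{N}. In particular, $N(\tau,y)$ is bounded in $\tau$ for a.e. $y\in B$.

Next we integrate \eqref{cont} over $[\tau,\infty)$ with $\theta=\varphi_h(y-\cdot)$. The result is
\begin{equation}\label{na}
n-a=\sum_l\eta^l_h*\tilde G_l+O(\tilde\eps^2),\qquad
|\tilde G_l(\tau)|\le C\int_\tau^\infty e^{-(\sigma-\tau)/2}|v|g^{1/2}(\sigma)\,d\sigma .
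\end{equation}
Here and below the $\eta^l$ range over the functions $\pt_i\varphi$, $\Delta'\varphi$ and $z_i\varphi$. All of them have mean zero, since $\varphi$ is even. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Gs}
\tilde G_l^\sharp(\tau,z)\le CN(\tau,y)^{1/2}\,\tilde\eps(\tau,z)\qquad\text{if }|z-y|\le2h .
\end{equation}
Thus $|n-a|\le C(N^{1/2}\tilde\eps+\tilde\eps^2)$. By Lebesgue's differentiation theorem,
\begin{equation}\label{nlim}
\lim_{\tau\to\infty}n(\tau,y)=\lim_{\tau\to\infty}a(\tau,y)=\rho_+(y)\qquad\text{for a.e. }y\in B .
\end{equation}

\medskip\noindent
\emph{Step 3. The modulus of $\gamma$.}
Poincar\'e's inequality and $\nabla\gamma=\varphi_h*\nabla v$ give
\begin{equation}\label{poin}
\av_{B(y,h)}|v-\gamma(y)|^2\le C\eps^2,\qquad0\le n-|\gamma|^2\le C\eps^2,\qquad\gamma^\flat\le C\eps .
\end{equation}
For $d=1$ we also have $\sup_{B(y,h)}|v-\gamma(y)|\le C\eps$. Since
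\[
(\pt_\tau\varphi_h)*v=\frac12\sum_i(z_i\varphi)_h*(h\pt_iv),
\]
we deduce from \eqref{veq2} that
\begin{equation}\label{ode}
i\pt_\tau\gamma=\lambda\,\varphi_h*f(v)+\sum_l\eta^l_h*G_l+O(h\eps),\qquad|G_l|\le Cg^{1/2}.
\end{equation}
In particular $G_l^\sharp\le C\eps$. By \eqref{poin} and H\"older's inequality, using the supremum bound when $d=1$,
\[
|\varphi_h*f(v)-f(\gamma)|\le C\av_{B(y,h)}\big[(|v|+|\gamma(y)|)^{2/d}|v-\gamma(y)|\big]\le CN^{1/d}\eps .
\]
As $f(\gamma)\bar\gamma$ is real, it follows that $\big|\pt_\tau|\gamma|\big|\le C(1+N^{1/d})\eps$.

For a.e. $y\in B$, $N$ is bounded and $\eps\in L^2(d\tau)$. For such $y$, both the oscillation of $|\gamma|$ on $[\tau,\tau+1]$ and the infimum of $\eps$ on this interval tend to zero. Hence \eqref{nlim} and \eqref{poin} imply
\begin{equation}\label{mod}
\lim_{\tau\to\infty}|\gamma(\tau,y)|^2=\rho_+(y)\qquad\text{for a.e. }y\in B .
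\end{equation}

\medskip\noindent
\emph{Step 4. The phase of $\gamma$.}
For integers $R\ge1$ and $\tau_1\ge\tau_0$, let $\cE$ be the set of $y\in B$ such that
\[
N\le R,\qquad R^{-1}\le|\gamma|^2\le R,\qquad R^{-1}\le a\le R\qquad\text{for all }\tau\ge\tau_1 .
\]
By Steps 2 and 3, these countably many sets cover $B\cap\{\rho_+>0\}$ up to a null set. We fix one of them, take $y\in\cE$ and $\tau\ge\tau_1$, and allow constants to depend on $R$. Put $\delta=\eps+\tilde\eps+h$. Then $\delta^2$ is integrable on $[\tau_1,\infty)\times\cE$.

The function $f$ is smooth away from the origin and has degree $1+2/d$. Therefore, for all complex $z$,
\[
|f(z)-f(\gamma)-Df(\gamma)(z-\gamma)|\le
\begin{cases}C|z-\gamma|^2,&d\ge2,\\ C(|z-\gamma|^2+|z-\gamma|^3),&d=1,\end{cases}
\]
where $Df$ is the real differential. We put $z=v$ and average against $\varphi_h(y-\cdot)$. The linear term vanishes by the definition of $\gamma$. For $d=1$, the average of the cubic term is at most $C\eps^2N^{1/2}$. Thus
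\begin{equation}\label{quad}
\varphi_h*f(v)=f(\gamma)+O(\eps^2).
\end{equation}

By \eqref{na}, \eqref{Gs} and \eqref{poin},
\[
|\gamma|^2-a=\sum_l\eta_h^l*\tilde G_l+O(\delta^2),\qquad\big||\gamma|^2-a\big|\le C\min(1,\delta+\delta^2)\le C\delta .
\]
Taylor's formula at the point $|\gamma|^2$ then gives
\begin{equation}\label{taylor}
|\gamma|^{2/d}-a^{1/d}=\frac1d|\gamma|^{2/d-2}\sum_l\eta^l_h*\tilde G_l+O(\delta^2).
\end{equation}

Write $\gamma=|\gamma|e^{i\vartheta}$, with $\vartheta$ continuous in $\tau$ and $\vartheta(\tau_1,y)\in(-\pi,\pi]$. Then $\pt_\tau\vartheta=-\re(i\pt_\tau\gamma/\gamma)$. Combining \eqref{ode}, \eqref{quad} and \eqref{taylor}, we arrive at
\begin{equation}\label{phase}
\begin{aligned}
\pt_\tau(\vartheta+\lambda\Theta)={}&-\re\sum_l\gamma^{-1}\,(\eta^l_h*G_l)\\
&-\frac\lambda d\sum_l|\gamma|^{2/d-2}\,(\eta^l_h*\tilde G_l)+O(\delta^2).
\end{aligned}
\end{equation}

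We check that Lemma \ref{orth} applies to each term of the two sums. On $\cE$, each coefficient coincides with $A=\mathcal A(\gamma)$ for some bounded Lipschitz function $\mathcal A$ on $\mathbb C$. By \eqref{poin}, $A^\flat\le C\eps$ on $\cE$. We already know that $G_l^\sharp\le C\eps$ on $\R^d$. We may multiply $\tilde G_l(\tau)$ by the characteristic function of the $h$-neighborhood of $\cE$ without changing $\eta^l_h*\tilde G_l$ on $\cE$. After this change, \eqref{Gs} gives $\tilde G_l^\sharp\le C\tilde\eps$ on $\R^d$.

Hence the integral of \eqref{phase} over $[\tau_1,T]$ converges in $L^1(\cE)$ as $T\to\infty$. Together with \eqref{mod}, this shows that $\gamma e^{i\lambda\Theta}$ converges in measure on $\cE$.

\medskip\noindent
\emph{Step 5. Strong convergence.}
On $\{\rho_+=0\}$ we have $\gamma\to0$ a.e. by \eqref{mod}. The ball $B$ was arbitrary, and the complement of $\Omega$ is a null set. So $\gamma e^{i\lambda\Theta}$ converges locally in measure on $\R^d$ to a function $W$ with $|W|^2=\rho_+$. Since $\|\gamma\|^2\le M=\|W\|^2$, Fatou's lemma gives $\|\gamma\|\to\|W\|$. Therefore $\gamma e^{i\lambda\Theta}\to W$ in $L^2$.

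Convolution with $\varphi_h$ is the Fourier multiplier $\phi(h\xi)$, where $\phi(\xi)=\int\varphi(z)\cos(z\cdot\xi)\,dz$. We have $-1+c\le\phi\le1$ for some $c>0$, and hence $(1-\phi)^2\le C(1-\phi^2)$. It follows that
\[
\|v-\gamma\|^2\le C(M-\|\gamma\|^2)\to0 .
\]
Consequently $\|v-We^{-i\lambda\Theta}\|\to0$.

Now define $\psi_+$ by
\[
\hat\psi_+(\mu(y))=e^{i\pi d/4}\sqrt{\det\nabla^2\omega(\mu(y))}\;W(y).
\]
Then $\|\psi_+\|^2=M$, the function $\rho_+$ is the one in \eqref{profile}, and $S_+=-\lambda\Theta$. This proves \eqref{scat}. Conversely, \eqref{scat} determines $\rho_+$ as the $L^1$ limit of $|v|^2$. It therefore determines $S_+$, and then $\psi_+$.

Finally, by \eqref{conj}, $\||m|^2u\|\le\|\Delta'u\|+K^{1/2}$. Also $\|x''u\|\le Ct$. Applying Fatou's lemma along a sequence of times on which $K$ is bounded, we obtain $\int(|\mu'|^4+|\mu''|^2)\rho_+\,dy<\infty$. This means that $\psi_+\in X$.
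\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $\lambda>0$, \eqref{coerc} shows that $E\ge-C$. By Proposition \ref{mono}, $E$ is bounded and $\int_1^\infty K\,dt<\infty$. Using \eqref{coerc} again, we see that $P$ is bounded, which is \eqref{decay}. Thus \eqref{hyp} holds, and Proposition \ref{crit} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Let $\lambda<0$, and suppose that \eqref{slow} fails. Then $P(t_n)$ is bounded for some sequence $t_n\to\infty$. By \eqref{coerc},
\[
E(t_n)\ge-C-\frac{|\lambda|d}{d+1}P(t_n),
\]
so the limit $E_\infty$ in Proposition \ref{mono} is finite. Hence $\int_1^\infty K\,dt<\infty$. Both conditions in \eqref{hyp} are satisfied, and Proposition \ref{crit} gives \eqref{scat} and \eqref{props}.\qed

\end{document}
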